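\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}

\title[An asymptotic Laman theorem for polyhedral norms]{An asymptotic analogue of Laman's theorem for all polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 52A21, 05C70}
\keywords{Bar-joint framework, rigidity matrix, polyhedral norm, spanning trees}

\begin{abstract}
We determine the largest rank of the rigidity matrix of an arbitrary finite simple graph, with respect to an arbitrary polyhedral norm on $\bR^d$, up to a factor which tends to $1$ as $d\to\infty$. It is the largest number of edges in a union of $d$ forests. We also show that every graph of maximum degree at most $(2-o(1))d$ has a placement whose rigidity matrix has independent rows. The constant $2$ is best possible. Both error terms are uniform over all graphs and all polyhedral norms.
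\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Laman \cite{Lam} described the minimally rigid graphs of the Euclidean plane by counting edges. Kitson \cite{Kit} proved the corresponding theorem for every polyhedral norm on $\bR^2$: a graph has a well-positioned minimally infinitesimally rigid placement exactly when it is an edge-disjoint union of two spanning trees. This extended work of Kitson and Power \cite{KP}, and Dewar \cite{Dew} later extended it to every non-Euclidean normed plane.

The natural conjecture is that the same holds for polyhedral norms on $\bR^d$, with $d$ spanning trees. For the maximum norm it is recorded by Clinch and Kitson \cite{CK}, who showed that when $d=2$ the two trees can be prescribed. In higher dimensions Dewar \cite{Dew2} treats complete graphs in the maximum norm, and Dewar and Kitson \cite{DK} characterise rigidity for a class of cylindrical norms on $\bR^3$. For the smooth non-Euclidean $\ell^p$ norms, Dewar, Kitson and Nixon \cite{DKN} prove independence of the $(d,d)$-sparse graphs with minimum degree at most $d+1$ and maximum degree at most $d+2$.

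In this article we prove two asymptotic forms of the conjecture, with no hypothesis on the polytope $\cP$ which defines the norm. Let $r_\cP(G)$ be the largest rank of the rigidity matrix over all well-positioned placements of a graph $G$, and let $r_d(G)$ be the largest number of edges in a union of $d$ forests in $G$. In these terms the conjecture reads $r_\cP(G)=r_d(G)$, and Kitson's theorem is the case $d=2$. Put
\[\varepsilon_d=22\Big(\frac{\log d}{d}\Big)^{1/5}.\]
Our main result (Theorem \ref{Main}) is that
\[(1-\varepsilon_d)\,r_d(G)\leq r_\cP(G)\leq r_d(G)\]
for every finite simple graph and every polyhedral norm on $\bR^d$. We also prove that the conjectured equality holds exactly for every graph of maximum degree at most $2(1-\varepsilon_d)d$ (Theorem \ref{Degree}). In both statements, the usual method of adding one vertex at a time loses a factor of two (Example \ref{Degenerate}). The full conjecture is not settled here, and our bounds say nothing when $d$ is small.

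Section \ref{Prelim} fixes notation. In Section \ref{Heights} we give a combinatorial condition which implies independence for all polyhedral norms at once (Proposition \ref{Flag}). The proof is a lexicographic perturbation along a flag of faces of the polar of $\cP$. In Section \ref{Bounded} we verify the condition for graphs of bounded degree, by a construction modelled on the familiar decomposition of a complete graph into double stars. In Section \ref{Rank} we verify it for almost all of the edges of any union of $d$ forests. That argument adapts two known ideas: the sequence of orders obtained by projecting a planar point set onto a rotating line, as in Goodman and Pollack \cite{GP}, and the balancing of fractional orientations by convex minimisation, as in Hajek \cite{Haj}.

\section{Preliminaries}
\label{Prelim}
All graphs are finite and simple. Let $d\geq 2$, let $\cP$ be a convex symmetric $d$-dimensional polytope in $\bR^d$, and let $\cP^\triangle$ be its polar. The norm with unit ball $\cP$ is
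\[\|x\|_\cP=\max\{x\cdot y: y \mbox{ is a vertex of }\cP^\triangle\}.\]
Let $G=(V,E)$ be a graph whose edges have been oriented. A placement $p:V\to\bR^d$ is {\em well-positioned} if, for each edge $e$ from $u$ to $v$, exactly one vertex $y_e$ of $\cP^\triangle$ maximises $(p_v-p_u)\cdot y$. Such placements form a dense open set. The {\em rigidity matrix} $R_\cP(G,p)$ is then the matrix of the linear map
\[(\bR^d)^V\to\bR^E,\qquad x\mapsto \big(y_e\cdot(x_v-x_u)\big)_{e=uv\in E}.\]
Its kernel is the space of infinitesimal flexes, and its rank is at most $d|V|-d$. The {\em infinitesimal flex dimension} is $d|V|-d-\rank R_\cP(G,p)$, which vanishes exactly when $(G,p)$ is infinitesimally rigid \cite[Section 2]{Kit}.

We call $G$ {\em independent} in $(\bR^d,\|\cdot\|_\cP)$ if $r_\cP(G)=|E|$. If a subgraph $H$ of $G$ is independent then $r_\cP(G)\geq|E(H)|$. Indeed, a small perturbation makes a placement well-positioned for $G$ without changing the rows of $H$.

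Nash-Williams \cite{NW} proved that a graph is a union of $d$ forests if and only if it is {\em $(d,d)$-sparse}, meaning that $|E(H)|\leq d|V(H)|-d$ for each non-empty subgraph $H$. Edges with linearly independent rows satisfy these inequalities, and so
\begin{equation}
\label{Upper}
r_\cP(G)\leq r_d(G).
\end{equation}

We use two standard probabilistic results \cite{AS}. By Chernoff's bound, a sum of independent $\{0,1\}$-valued variables with mean at most $\mu$ exceeds $(1+\delta)\mu$ with probability at most $e^{-\delta^2\mu/3}$, for $0<\delta\leq1$. The Lov\'asz local lemma concerns finitely many events, each of probability at most $q$ and each mutually independent of all but at most $N$ of the others. If $eq(N+1)\leq 1$, then with positive probability none of them occurs.

Our lower bounds are trivial when $\varepsilon_d\geq1$. In Sections \ref{Bounded} and \ref{Rank} we therefore assume that $\varepsilon_d<1$, and we put $m=\lfloor\frac12(d/\log d)^{1/5}\rfloor$. Then
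\begin{equation}
\label{Param}
m\geq 11,\qquad \frac{10}{m}\leq\varepsilon_d,\qquad 32\,m^5\log d\leq d.
\end{equation}

\section{Height functions and independence}
\label{Heights}
In this section we replace the geometry of $\cP$ by a deletion process on an oriented graph.

\subsection{Reducible graphs}
Let $D$ be an oriented graph with vertex set $V$. For $h:V\to\bR$ and an arc $e$ from $u$ to $v$, write $h(e)=h(v)-h(u)$. We call $h$ a {\em height function} for $D$ if $h(e)\neq0$ for every arc, and we say that $e$ {\em descends} if $h(e)<0$.

A {\em move} consists of choosing a height function whose descending arcs form a forest in the underlying graph, and deleting these arcs. A graph is {\em $k$-reducible} if it has an acyclic orientation from which all arcs can be deleted in at most $k$ successive moves. An arc which has been deleted places no restriction on later moves.

\begin{proposition}
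\label{Flag}
A $d$-reducible graph is independent in $(\bR^d,\|\cdot\|_\cP)$ for every polyhedral norm $\|\cdot\|_\cP$.
\end{proposition}

\begin{proof}
Let $h_1,\ldots,h_d$ be the height functions of the moves, and let $E_1,\ldots,E_d$ be the (possibly empty) forests which they delete. Since the orientation is acyclic, there is a function $h_0$ with $h_0(e)>0$ for all arcs. For $e\in E_i$ we have $h_j(e)>0$ when $j<i$, and $h_i(e)<0$.

Choose faces
\[\cP^\triangle=Q_0\supset Q_1\supset\cdots\supset Q_d,\qquad \dim Q_i=d-i.\]
For $0\leq i<d$, choose $z_i\in\bR^d$ such that $Q_{i+1}$ is the set of points of $Q_i$ at which $y\mapsto z_i\cdot y$ is largest. Let $U_i$ be the linear span of $Q_i$ for $1\leq i\leq d$, and let $U_{d+1}=\{0\}$. The facet $Q_1$ lies in an affine hyperplane which misses the origin. Hence $\dim U_i=d-i+1$, and $U_i\cap Q_1$ is contained in the affine hull of $Q_i$.

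For $\tau>0$ define
\[p_v=\sum_{j=0}^{d-1}\tau^jh_j(v)z_j.\]
If $\tau$ is small enough then, for each arc $e$ from $u$ to $v$, the vertices $y$ of $\cP^\triangle$ which maximise $(p_v-p_u)\cdot y$ are those which maximise the sequence
\[\big(h_0(e)\,z_0\cdot y,\ \ldots,\ h_{d-1}(e)\,z_{d-1}\cdot y\big)\]
lexicographically. For $e\in E_i$ these vertices lie in $Q_i$. If $i<d$ they also minimise $z_i\cdot y$ on $Q_i$, so they are not in the affine hull of $Q_{i+1}$. In all cases they lie in $U_i\setminus U_{i+1}$. A sufficiently small perturbation of $p$ creates no new maximisers. We thus obtain a well-positioned placement with
\[y_e\in U_i\setminus U_{i+1}\qquad\mbox{for all } e\in E_i.\]

Suppose that $(\omega_e)$ is a non-trivial linear dependence among the rows of its rigidity matrix. Let $i$ be least such that $\omega$ is not identically zero on $E_i$. The edges of $E_i$ with $\omega_e\neq 0$ form a forest, so some vertex $v$ is incident with exactly one of them, say $f$. The columns of $v$ give $\sum_{e\ni v}\pm\omega_ey_e=0$. Every term other than that of $f$ lies in $U_{i+1}$. Hence $y_f\in U_{i+1}$, which is a contradiction.
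\end{proof}

\begin{example}
Orient $K_4$ according to the order $1<2<3<4$. A height function with $h(2)<h(4)<h(1)<h(3)$ deletes the path with edges $12,14,34$. The remaining edges $13,23,24$ also form a path, and $h(v)=-v$ deletes them. Thus $K_4$ is $2$-reducible. This recovers Kitson's observation \cite{Kit} that $K_4$ is minimally rigid in every polyhedral plane.
\end{example}

\subsection{Deleting the arcs within parts}
The next lemma allows us to work on several parts of a graph in parallel.

\begin{lemma}
\label{Clear}
Let the vertex set of an oriented graph be partitioned into sets $W_0,\ldots,W_s$, so that every arc between different parts goes from the smaller index to the larger. Suppose that each part can be listed in such a way that, for each of its vertices $v$,
\begin{enumerate}[(i)]
\item at most $g$ neighbours of $v$ precede $v$ in the list, and
\item these are either all in-neighbours or all out-neighbours of $v$.
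\end{enumerate}
Then there are $g$ moves which delete all arcs within the parts and no other arcs.
\end{lemma}

\begin{proof}
We build a linear order on each part by inserting its vertices in the order of the list. If the preceding neighbours of $v$ are in-neighbours, insert $v$ immediately below the highest of them. If they are out-neighbours, insert $v$ immediately above the lowest of them. If there are none, insert $v$ anywhere.

Stack these orders with $W_0$ at the bottom and $W_s$ at the top, and take the rank in the resulting order as a height function. No arc between different parts descends. Each vertex which has a preceding neighbour has exactly one descending arc joining it to a preceding neighbour. The descending arcs therefore form a forest. Once they are deleted, the hypotheses hold with $g-1$ in place of $g$.
\end{proof}

\begin{example}
\label{Degenerate}
Suppose that the vertices of $G$ can be listed so that each has at most $d$ preceding neighbours. Orient $G$ along the list and apply Lemma \ref{Clear} with a single part. Then $G$ is $d$-reducible, and hence independent. This covers the graphs of maximum degree at most $d$, and the unions of $\lfloor d/2\rfloor$ forests.
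\end{example}

\section{Graphs of bounded degree}
\label{Bounded}
In this section we raise the degree bound of Example \ref{Degenerate} from $d$ to almost $2d$. We first treat graphs which have an evenly distributed vertex partition.

\begin{proposition}
\label{Pipeline}
Suppose that $V(G)$ is partitioned into $2m^3$ classes, some of which may be empty, and that every vertex has at most $g$ neighbours in each class. Then $G$ is $(m^3+2m^2)g$-reducible.
\end{proposition}

\begin{proof}
Group the classes into $2m$ blocks
\[L_1,\ldots,L_m,R_m,\ldots,R_1,\]
each consisting of $m^2$ classes. Orient $G$ along a linear order in which the blocks are intervals and appear as displayed. By Lemma \ref{Clear}, we can delete all arcs within blocks in $m^2g$ moves.

The other arcs are deleted in stages $j=1,\ldots,m$. At the start of stage $j$, every remaining arc will go from left to right in the sequence
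\begin{equation}
\label{Sequence}
L_j,\ \underbrace{L_{j+1},\ldots,L_m,R_1,\ldots,R_{j-1}}_{\text{positions }1,\ldots,m-1},\
\underbrace{L_{j-1},\ldots,L_1,R_m,\ldots,R_{j+1}}_{\text{positions }m+1,\ldots,2m-1},\ R_j.
\end{equation}
This is true for $j=1$. During stage $j$, the blocks other than $L_j$ and $R_j$ keep the positions shown. The classes of $L_j$ travel one behind another from position $0$ to position $m$, and those of $R_j$ travel from position $2m$ to position $m$.

To be precise, the stage has rounds $r=1,\ldots,m^2+m-1$. In round $r$, the $a$th class of $L_j$ has position
\[s(a,r)=\min\{m,\max\{0,r-a+1\}\}\]
and the $a$th class of $R_j$ has position $2m-s(a,r)$. We then delete all arcs whose ends have the same position. We claim that this takes at most $g$ moves, by Lemma \ref{Clear} with the positions as parts.

Before the classes advance, the tail of each remaining arc has a smaller position than its head. If at most one end advances, the position of the tail is afterwards at most that of the head. If both ends advance, then the tail is in $L_j$ and the head is in $R_j$. Their positions are then at most $m$ and at least $m$ respectively. So arcs between parts point in the required direction, and it remains to list the parts.

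Positions $0$ and $2m$ contain no arcs. A position other than $0$, $m$ and $2m$ contains one stationary block and at most one travelling class. All arcs there join the class to the block and have the same direction. We list the class first and the block second.

Position $m$, when occupied, contains a newly arrived class $A\subseteq L_j$, a newly arrived class $A'\subseteq R_j$, and classes which arrived earlier. All remaining arcs there go from $L_j$ to $R_j$ and meet $A\cup A'$. We list $A$, then the vertices of $R_j$ which are present, and then the other vertices of $L_j$ which are present. The preceding neighbours of a vertex in the second group are in-neighbours in $A$. Those of a vertex in the third group are out-neighbours in $A'$. This proves the claim.

At the end of the stage, all of $L_j\cup R_j$ has position $m$ and spans no arc. If $j<m$, writing $R_j,L_j$ at that position gives the sequence (\ref{Sequence}) for $j+1$.

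For $i<j$, the arcs between $L_i$ and $L_j$, and those between $R_i$ and $R_j$, are deleted in stage $i$. For any $i$ and $j$, the arcs between $L_i$ and $R_j$ are deleted in stage $\max\{i,j\}$. Thus all arcs are deleted, and the number of moves is at most $m^2g+m(m^2+m)g$.
\end{proof}

\begin{theorem}
\label{Degree}
Every graph of maximum degree at most $2(1-\varepsilon_d)d$ is independent in $(\bR^d,\|\cdot\|_\cP)$ for every polyhedral norm $\|\cdot\|_\cP$.
\end{theorem}

\begin{proof}
Let $\Delta=2(1-5/m)d$. By (\ref{Param}), all degrees are at most $\Delta$, and $d\leq\Delta\leq 2d$. Assign the vertices independently and uniformly to $2m^3$ classes, and put
\[g=\Big\lfloor\Big(1+\frac1m\Big)\frac{\Delta}{2m^3}\Big\rfloor.\]
By Chernoff's bound and (\ref{Param}), the probability that a given vertex $v$ has more than $g$ neighbours in some class is at most
\[2m^3\exp\Big(-\frac{\Delta}{6m^5}\Big)\leq 2m^3d^{-5}\leq d^{-4}.\]
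This event depends only on the classes of the neighbours of $v$. It is therefore mutually independent of all but at most $4d^2$ of the other such events. By the local lemma there is a partition as in Proposition \ref{Pipeline}. Since
\[(m^3+2m^2)g\leq\Big(1+\frac2m\Big)\Big(1+\frac1m\Big)\Big(1-\frac5m\Big)d\leq d,\]
the graph is $d$-reducible, and Proposition \ref{Flag} applies.
\end{proof}

A $2d$-regular graph has $d|V|$ edges and so is never independent. Thus the constant $2$ in Theorem \ref{Degree} cannot be increased for any polyhedral norm.

\section{An asymptotic analogue of Laman's theorem}
\label{Rank}
We now allow arbitrary degrees. Each edge will be owned by one of its ends, and in each move a vertex will delete at most one of the edges which it owns. We need each vertex to own at most about $d$ edges, and we need these edges to become available at a steady rate. Put
\[\Lambda=\lceil 2m\log m\rceil+1,\qquad B=\Lambda+2,\qquad T=mB,\qquad g=\Big\lfloor\frac{d}{mT}\Big\rfloor.\]
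Since $B\leq 3m\log m$, it follows from (\ref{Param}) that $g\geq m^2$.

\subsection{Levels}
Define
\[\phi(x)=\min\{1,\max\{0,\tfrac12+x\}\},\]
so that $\phi(x)+\phi(-x)=1$. Given levels $w:V\to\bR$, we regard $\phi(w_u-w_v)$ as the share of the edge $uv$ which belongs to $v$.

\begin{lemma}
\label{Levels}
Let $G=(V,E)$ be a union of $d$ forests. Then there exist a spanning subgraph $H$ with $|E(H)|\geq(1-1/m)|E|$ and a function $w:V\to[0,\Lambda]$ such that
\begin{equation}
\label{Load}
\sum_{u:\,uv\in E(H)}\phi(w_u-w_v)\leq\Big(1+\frac1m\Big)d\qquad\mbox{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=(1+1/m)d$, and let $\psi$ be an even function with $\psi'=\phi-\frac12$. Choose $w\in[0,\Lambda]^V$ to minimise
\[\sum_{uv\in E}\psi(w_u-w_v)+\sum_{v\in V}\big(b-\tfrac12\deg v\big)w_v.\]
The partial derivative with respect to $w_v$ is $b-\lambda_v$, where
\[\lambda_v=\sum_{u:\,uv\in E}\phi(w_u-w_v).\]
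Hence $\lambda_v\leq b$ if $w_v<\Lambda$, and $\lambda_v\geq b$ if $w_v>0$.

Let $V_i=\{v:w_v\geq i\}$, and let $e_i$ be the number of edges spanned by $V_i$, so that $e_0=|E|$. Let $i\geq 1$. Only edges spanned by $V_{i-1}$ contribute to $\sum_{v\in V_i}\lambda_v$, and each contributes at most $1$. Thus $b|V_i|\leq e_{i-1}$, and so
\[e_i\leq d|V_i|\leq (1+1/m)^{-1}e_{i-1}.\]
Since $\log(1+1/m)\geq 1/(2m)$, we obtain $e_{\Lambda-1}\leq|E|/m$.

Form $H$ by deleting the edges spanned by $V_{\Lambda-1}$. The sum in (\ref{Load}) is zero if $w_v=\Lambda$, and is at most $\lambda_v\leq b$ otherwise.
\end{proof}

\subsection{Points on a circle}
Let $a:V\to[0,T)$. For an edge $uv$, let $\sigma_{uv}\in[0,T)$ be the residue of $a_u+a_v$ modulo $T$. We call $uv$ {\em admissible} if both $a_u+a_v$ and $a_u-a_v$ are at distance more than $B$ from $T\bZ$. For $c:V\to\bR$ define
\[h^c(v)=\cos\frac{2\pi(a_v-c_v)}{T}.\]

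\begin{lemma}
\label{Circle}
Let $uv$ be an admissible edge. Then $h^0(u)\neq h^0(v)$. Orient the edge so that $h^0$ increases along it, and suppose that
\[|c_u-c_v|\leq B,\qquad -B\leq c_u+c_v\leq T+B.\]
Then $h^c$ strictly increases along the arc if $c_u+c_v<\sigma_{uv}$, and strictly decreases along it if $c_u+c_v>\sigma_{uv}$.
\end{lemma}

\begin{proof}
We have
\[h^c(u)-h^c(v)=\pm2\,\sin\frac{\pi(\sigma_{uv}-c_u-c_v)}{T}\,\sin\frac{\pi(a_u-a_v-c_u+c_v)}{T},\]
where the leading sign does not depend on $c$. By admissibility, the second sine is non-zero and has the same sign as it has for $c=0$. Also $B<\sigma_{uv}<T-B$, so $|\sigma_{uv}-c_u-c_v|<T$. The first sine therefore has the sign of $\sigma_{uv}-c_u-c_v$, which is positive for $c=0$.
\end{proof}

\subsection{A random schedule}
We now choose the points at random and vary $c$ from move to move.

\begin{proposition}
\label{Schedule}
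Let $H$ be a graph with vertex set $V$, and suppose that $w:V\to[0,\Lambda]$ satisfies (\ref{Load}). Then $H$ has a $d$-reducible spanning subgraph with at least $(1-9/m)|E(H)|$ edges.
\end{proposition}

\begin{proof}
Choose $a_v\in[0,T)$ and $\gamma_v\in\{1,\ldots,m\}$ for each vertex, all uniformly and independently. Call an edge $uv$ {\em good} if it is admissible and $\gamma_u\neq\gamma_v$. An edge fails to be good with probability at most $4B/T+1/m=5/m$. With probability one the following holds.
\begin{enumerate}
\item[$(*)$] For each $v$, the numbers $\sigma_{uv}-w_u$, as $u$ ranges over the neighbours of $v$, are non-zero and pairwise distinct modulo $\frac12\bZ$.
\end{enumerate}

\smallskip
{\em Step 1: rounds and owners.}
There will be rounds $r=1,\ldots,mT$. A vertex $v$ is {\em active} in round $r$ if $r\equiv\gamma_v\pmod m$. Let $N_v(r)$ be the number of rounds among $1,\ldots,r$ in which $v$ is active. Then $0\leq N_v(r)\leq T$ and $|N_u(r)-N_v(r)|\leq1$.

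Consider a good edge $uv$. Let $r_1<\cdots<r_{2T}$ be the rounds in which one of its ends is active, and let $x_j$ be the end which is active in round $r_j$. The $x_j$ alternate between $u$ and $v$, and $N_u(r_j)+N_v(r_j)=j$. Put
\[\rho_j=\tfrac{j}{2}+w_{x_j}.\]
Since $\rho_{2T}\geq T$, there is a least $j$ with $\sigma_{uv}<\rho_j$. We say that the edge is {\em due} in round $r_j$, and that its {\em owner} is the end which is not active in that round.

As $\sigma_{uv}>B>\max\{\rho_1,\rho_2\}$, we have $j\geq3$. If the owner is $v$, then $\rho_j-\rho_{j-1}=\frac12+w_u-w_v$ and $\rho_j-\rho_{j-2}=1$. The minimality of $j$ therefore gives
\begin{equation}
\label{Window}
\rho_j-\phi(w_u-w_v)\leq\sigma_{uv}<\rho_j.
\end{equation}

\smallskip
{\em Step 2: discarding edges.}
Let $X_{v,r}$ be the number of good edges which are due in round $r$ and owned by $v$. Condition on $a_v$ and $\gamma_v$. Whether $uv$ is counted by $X_{v,r}$ then depends only on $a_u$ and $\gamma_u$. Since $H$ is simple, these events are independent.

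For $uv$ to be counted we need $\gamma_u\equiv r\pmod m$, which determines $j$. We also need the uniformly distributed number $\sigma_{uv}$ to satisfy (\ref{Window}). The probability is thus at most $\phi(w_u-w_v)/(mT)$. By (\ref{Load}), the conditional mean $\nu$ of $X=X_{v,r}$ satisfies
\[\nu\leq\mu:=\Big(1+\frac1m\Big)\frac{d}{mT},\]
and the conditional variance is at most $\nu$.

Let $t=g/m$, so that $t\geq m$. Since $g\geq(1-1/m)d/(mT)$, we have
\[g-t\geq(1-1/m)^3\mu\geq(1-3/m)\nu.\]
Using the inequality $y-t\leq y^2/(4t)$ with $y=X-\nu$, we obtain
\[\max\{X-g,0\}\leq\frac{(X-\nu)^2}{4t}+\frac{3\nu}{m}.\]
The conditional mean of the right hand side is at most $4\nu/m$. The sum of all the $X_{v,r}$ is at most $|E(H)|$. Hence $\sum_{v,r}\max\{X_{v,r}-g,0\}$ has mean at most $4|E(H)|/m$.

Discard all edges which are not good. Whenever $X_{v,r}>g$, discard also $X_{v,r}-g$ of the edges which it counts. The expected number of discarded edges is at most $9|E(H)|/m$. Fix an outcome for which $(*)$ holds and at most this number is discarded. Let $H'$ be the remaining graph, oriented so that $h^0$ increases along every arc. This orientation is acyclic.

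\smallskip
{\em Step 3: the moves.}
We show that, for $r=1,\ldots,mT$ in turn, $g$ moves suffice to delete exactly the arcs of $H'$ which are due in round $r$. Since $mTg\leq d$, this will complete the proof.

Suppose that the arcs due in earlier rounds have been deleted. Each move of round $r$ uses a height function $h^c$, chosen as follows. For an active vertex $u$ put
\[c_u=\tfrac12N_u(r)+w_u.\]
For an inactive vertex $v$, consider the remaining edges $uv$ which are due in round $r$. If there are none, put $c_v=\frac12N_v(r)$. Otherwise $v$ owns these edges, and their other ends are active. By (\ref{Window}), the corresponding numbers $\sigma_{uv}-c_u$ lie in the interval
\[\big[\tfrac12N_v(r)-1,\ \tfrac12N_v(r)\big),\]
and by $(*)$ they are distinct. Choose $c_v$ in this interval so that it is greater than the smallest of them and less than all the others.

Every vertex $v$ now has $-1\leq c_v-\frac12N_v(r)\leq\Lambda$. Moreover $c_v\leq\frac12N_v(r)$ if $v$ is inactive, and no edge of $H'$ has two active ends. So Lemma \ref{Circle} applies to every arc.

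Let $uv$ be an arc which is due after round $r$, and put $j=N_u(r)+N_v(r)$. If $j=0$, then $c_u+c_v\leq0<\sigma_{uv}$. If $j\geq1$, then $r_j\leq r$, and so $\rho_j<\sigma_{uv}$ by $(*)$. In this case $c_u+c_v\leq\rho_j$ if one end is active, and $c_u+c_v\leq j/2\leq\rho_j$ if neither is. Hence $h^c$ strictly increases along this arc.

Among the remaining arcs which are due in round $r$ and have a given owner, exactly one descends, and $h^c$ strictly increases along the others. The descending arcs form a forest, because each has an inactive end which meets no other descending arc. We therefore have a move. Each vertex owns at most $g$ arcs which are due in round $r$, so $g$ such moves delete them all.
\end{proof}

\subsection{The rank of the rigidity matrix}
We can now prove the main result.

\begin{theorem}
\label{Main}
Let $d\geq2$. Every finite simple graph $G$ has a subgraph with at least $(1-\varepsilon_d)\,r_d(G)$ edges which is independent for every polyhedral norm on $\bR^d$. Consequently, for every such norm,
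\[(1-\varepsilon_d)\,r_d(G)\leq r_\cP(G)\leq r_d(G).\]
\end{theorem}

\begin{proof}
The upper bound is (\ref{Upper}). For the rest we may assume that $\varepsilon_d<1$. Take a union of $d$ forests in $G$ with $r_d(G)$ edges. Lemma \ref{Levels} and Proposition \ref{Schedule} give a $d$-reducible subgraph with at least
\[\Big(1-\frac9m\Big)\Big(1-\frac1m\Big)r_d(G)\geq\Big(1-\frac{10}{m}\Big)r_d(G)\geq(1-\varepsilon_d)\,r_d(G)\]
edges. By Proposition \ref{Flag}, it is independent for every polyhedral norm on $\bR^d$.
\end{proof}

\begin{corollary}
\label{Flex}
Let $G=(V,E)$ contain $d$ edge-disjoint spanning trees. For every polyhedral norm on $\bR^d$, there is a well-positioned placement of $G$ with infinitesimal flex dimension at most $\varepsilon_d\,(d|V|-d)$.
\end{corollary}

\begin{proof}
In this case $r_d(G)=d|V|-d$.
\end{proof}

The exact analogue of Kitson's theorem would replace $\varepsilon_d$ by $0$ in Corollary \ref{Flex}. We have neither proved nor disproved this for any $d\geq3$.

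\end{document}
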